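\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\FK}{\operatorname{FK}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{mlemma}{Main Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAs}{Theorem A*}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}
\title{A one-phase Carleson $\ve^2$ theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and let $\Omega\subset\R^{n+1}$ be a Borel set. Denote by
$\kappa(x,r)$ the distance in measure from the rescaled slice
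$\Omega\cap\partial B(x,r)$ to the nearest spherical cap of any size or, more
generally, to a fixed compact family of smooth algebraic domains. We prove that
the points where $\Omega$ and its complement have positive lower density and
$\int_0^1\kappa(x,r)^2\,\frac{dr}r<\infty$ form an $n$-rectifiable set. Thus the
$\ve^2$ theorem of Fleschler, Tolsa and Villa needs neither a second phase nor a
quantitative balance of volumes. We deduce that tangent points are detected by
the Faber--Krahn deficits of the slices, and for two-sided corkscrew domains by
the deficit of one side alone. These statements are false in the plane.
\end{abstract}
\maketitle

\section{Introduction}

Carleson's $\ve^2$ conjecture concerns a planar Jordan domain $\Omega^+$ and its
exterior $\Omega^-$. On the circle of radius $r$ about a boundary point $x$, take
the longest arc in each domain, and let $\ve(x,r)$ be the larger of the amounts
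by which their angles differ from $\pi$. Outside a set of zero length, $x$ is a
tangent point exactly when $\int_0^1\ve(x,r)^2\frac{dr}r<\infty$. Necessity is
due to Bishop \cite{Bi}, and sufficiency to Jaye, Tolsa and Villa \cite{JTV}.

Fleschler, Tolsa and Villa \cite{FTV1} extended this to $\R^{n+1}$. Their
coefficient $\ve_n(x,r)$ is the normalized area of the part of $\partial B(x,r)$
where a disjoint pair $\Omega^+,\Omega^-$ disagrees with the best pair of opposite
hemispheres. They proved that $\{x:\int_0^1\ve_n(x,r)^2\frac{dr}r<\infty\}$ is
$n$-rectifiable.

Their result on tangents needs some notation. The \emph{slice} of a set $\Omega$
is
\[
\Omega_{x,r}=\{\omega\in\bS^n:x+r\omega\in\Omega\},
\]
and $\sigma$ is the uniform probability measure on $\bS^n$. If $V\subset\bS^n$ is
open with first Dirichlet eigenvalue $\lambda_1(V)$, its characteristic constant
$\alpha(V)\ge0$ solves $\alpha(\alpha+n-1)=\lambda_1(V)$. We call $x$ an
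\emph{inner tangent point} of $\Omega$, with direction $e\in\bS^n$, if for each
$a\in(0,1)$ there is $r>0$ such that
\[
\{y\in B(x,r):(y-x)\cdot e>a|y-x|\}\subset\Omega .
\]
A \emph{tangent point} of a pair $\Omega^+,\Omega^-$ is an inner tangent point of
both sets, with opposite directions.

\begin{theorem}[\cite{FTV1,FTV2}]\label{t:FTV}
Let $\Omega^\pm\subset\R^{n+1}$ be disjoint open sets whose union satisfies the
capacity density condition \textup{(CDC)}. Put $V^\pm=\Omega^\pm_{x,r}$. Outside
an $\HH^n$-null set, $x$ is a tangent point of the pair if and only if
\[
\int_0^1\min\big(1,\alpha(V^+)+\alpha(V^-)-2\big)\frac{dr}r<\infty .
\]
Moreover $\ve_n(x,r)^2\lesssim\min(1,\alpha(V^+)+\alpha(V^-)-2)$ for all $x,r$.
\end{theorem}

Write $V^*$ for a cap with the same measure as $V$. By the Faber--Krahn and
Friedland--Hayman \cite{FH} inequalities, the quantity
$\alpha(V^+)+\alpha(V^-)-2$ is the sum of three nonnegative terms:
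\begin{equation}\label{e:split}
\big[\alpha(V^+)-\alpha(V^{+*})\big]+\big[\alpha(V^-)-\alpha(V^{-*})\big]
+\big[\alpha(V^{+*})+\alpha(V^{-*})-2\big].
\end{equation}
The first two measure how far each slice is from being round. The third measures
the imbalance of volumes. In the plane every arc is round, and the third term is
indispensable. We show that for $n\ge2$ it can be discarded, and that the first
term alone forces rectifiability.

\subsection{One-phase coefficients and rectifiability}
From now on $n\ge2$ and $d=n+1$. A \emph{cap} is a set
$\{\omega\in\bS^n:\omega\cdot e>q\}$ with $e\in\bS^n$ and $q\in\R$, so
$\varnothing$ and $\bS^n$ are caps. Fix a compact, possibly empty, set
$\mathcal P$ of polynomials of bounded degree such that
\[
|P|+|\nabla_{\bS}P|>0\quad\text{on $\bS^n$ for every }P\in\mathcal P .
\]
The \emph{model class} $\MM$ consists of the caps and of all rotations of the
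sets $\{P>0\}\subset\bS^n$, $P\in\mathcal P$. For a Borel set
$\Omega\subset\R^d$ put
\[
\kappa(x,r)=\inf_{M\in\MM}\sigma(\Omega_{x,r}\triangle M).
\]
The model may change arbitrarily from one sphere to the next. Since $\kappa$
vanishes identically when $\Omega$ is empty or a ball, we must also ask that $x$
lie on the boundary. Let
\[
\Sigma(\Omega)=\Big\{x:\ \liminf_{r\to0}r^{-d}
\min\big(|B(x,r)\cap\Omega|,\,|B(x,r)\setminus\Omega|\big)>0\Big\}.
\]
We call $x$ an \emph{$L^1$ tangent point} if the indicator of $(\Omega-x)/r$
converges in $L^1_{\rm loc}$, as $r\to0$, to that of a half-space whose boundary
contains $0$.

\begin{thmA}
Let $n\ge2$, let $\MM$ be a model class and let $\Omega\subset\R^{n+1}$ be Borel.
Then
\[
\Big\{x\in\Sigma(\Omega):\int_0^1\kappa(x,r)^2\,\frac{dr}r<\infty\Big\}
\]
is $n$-rectifiable, and $\HH^n$-almost all its points are $L^1$ tangent points.
\end{thmA}

For $\Omega=\Omega^+$ we have $\kappa\lesssim\ve_n$, and $\Omega^+$ has density
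$1/2$ wherever the square function of $\ve_n$ is finite. So Theorem A contains
the rectifiability theorem of \cite{FTV1} for $n\ge2$, and our proof does not use
that theorem.

The square summability is needed only for slices of intermediate size. Let
$\kappa_0(x,r)=\kappa(x,r)$ if $\frac14\le\sigma(\Omega_{x,r})\le\frac34$, and
$\kappa_0(x,r)=0$ otherwise. By Cauchy--Schwarz, Theorem A is a special case of
the following.

\begin{thmAs}
The conclusions of Theorem A hold for the set $E_\Omega$ of points
$x\in\Sigma(\Omega)$ such that
\[
\lim_{r\to0}\frac1r\int_0^r\kappa(x,t)\,dt=0\qquad\text{and}\qquad
\int_0^1\kappa_0(x,t)^2\,\frac{dt}t<\infty .
\]
\end{thmAs}

\subsection{Faber--Krahn deficits and true tangents}
For an open set $\Omega$ define
\[
\FK(x,r)=\min\big(1,\ \alpha(\Omega_{x,r})-\alpha(\Omega_{x,r}^*)\big),\qquad
\FF_\Omega(x)=\int_0^1\FK(x,r)\,\frac{dr}r ,
\]
with $\FK(x,r)=0$ when the slice is empty.

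\begin{thmB}
Let $n\ge2$ and let $\Omega\subset\R^{n+1}$ be open. The set
$\{x\in\Sigma(\Omega):\FF_\Omega(x)<\infty\}$ is $n$-rectifiable, and
$\HH^n$-almost all its points are $L^1$ tangent points. If $\Omega$ satisfies the
CDC, then $\HH^n$-almost all of them are inner tangent points.
\end{thmB}

This removes the third term of \eqref{e:split} from Theorem \ref{t:FTV}.

\begin{coro}\label{c:pair}
Let $n\ge2$ and let $\Omega^\pm$ be as in Theorem \ref{t:FTV}. Outside an
$\HH^n$-null set, $x$ is a tangent point of the pair if and only if both sets
have positive lower density at $x$ and
$\FF_{\Omega^+}(x)+\FF_{\Omega^-}(x)<\infty$.
\end{coro}

An open set $\Omega$ has \emph{two-sided corkscrews} if, for some $c>0$ and all
small $r$, every ball of radius $r$ centred on $\partial\Omega$ contains a ball
of radius $cr$ in $\Omega$ and another in $\Omega^-=\R^d\setminus\overline\Omega$.
For such sets one side is enough.

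\begin{coro}\label{c:cork}
Let $n\ge2$ and let $\Omega$ have two-sided corkscrews. For $\HH^n$-almost every
$x\in\partial\Omega$ the following are equivalent:
\begin{enumerate}
\item $x$ is a tangent point of the pair $\Omega,\Omega^-$;
\item $\int_0^1\kappa(x,r)^2\frac{dr}r<\infty$;
\item $\FF_\Omega(x)<\infty$.
\end{enumerate}
If $\Omega$ and $\Omega^-$ are connected, their harmonic measures are mutually
singular if and only if $\FF_\Omega=\infty$ at $\HH^n$-almost every point of
$\partial\Omega$.
\end{coro}

The appendix shows that all these statements fail for $n=1$.

\subsection{Earlier work}
The closest results are those of \cite{JTV,FTV1,FTV2}; see \cite{To} for a survey
and \cite{CTV} for a version on Ahlfors regular boundaries. The link between
Carleson's coefficient and the stability of the Friedland--Hayman inequality was
observed by Allen, Kriventsov and Neumayer \cite{AKN2}. Rectifiability under the
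different assumption that the blow-up is unique was studied by Del Nin \cite{DN}
and De Masi \cite{DeM}. The contrast with the plane resembles the rigidity of
nearly umbilical surfaces \cite{DM}, which has no analogue for curves.

As in \cite{JTV,FTV1}, we first find a flat ball by compactness and then stop at
low density, a scheme that goes back to David--Semmes and L\'eger \cite{Leg}. The
new step is a decay estimate for the flatness of $\Omega$ itself, which uses the
spheres about only two centres. It rests on the classical principle that
regularity along two transversal foliations implies joint regularity; compare
Journ\'e \cite{Jo}. The use of slicing to pass to true tangents comes from
\cite{FTV1}.

\subsection{What remains open}
Our results strengthen \cite{FTV1} within the circle of Carleson's problem. They
fall short of the larger open problems of the area, such as whether positive
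Favard length implies positive analytic capacity (see \cite{CDD}), and they do not
answer the question on slicing posed in \cite{FTV1}. We also do not know whether
the density assumption in Corollary \ref{c:pair} can be weakened.

\subsection{Outline}
Section \ref{s:main} states three Main Lemmas and deduces the theorems from them.
Part I finds a flat ball. Part II proves the decay estimate and carries out the
stopping time argument. Part III treats true tangents.

\section{Preliminaries}

\subsection{Notation and quoted results}
Balls $B(x,r)$ are open and $|A|$ is Lebesgue measure. Constants may depend on $n$
and $\MM$. A set is $n$-rectifiable if countably many Lipschitz images of $\R^n$,
or equivalently countably many $C^1$ hypersurfaces, cover it up to an
$\HH^n$-null set. The infimum defining $\kappa$ can be taken over a countable
subfamily of $\MM$. By Tonelli's theorem, $\kappa$ and $\kappa_0$ are therefore
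Borel functions and $E_\Omega$ is a Borel set. The function $\FK$ is also Borel,
since $\alpha(\Omega_{x,r})$ is upper semicontinuous.

For a measure $\nu$ write
\[
\beta_\nu(x,r)^2=\inf_L r^{-n-2}\int_{B(x,r)}\dist(y,L)^2\,d\nu(y),
\]
where $L$ runs over affine hyperplanes. For $s>0$, the capacity $\Capa_s(K)$ is
the reciprocal of the least energy $\iint|y-z|^{-s}d\nu\,d\nu$ of a probability
measure on $K$. An open set $\Omega$ satisfies the $s$-CDC if
$\Capa_s(B(y,r)\setminus\Omega)\ge cr^s$ for $y\in\partial\Omega$ and
$0<r<\operatorname{diam}\Omega$. The CDC is the case $s=n-1$. We use the following
known facts.

\begin{itemize}
\item[(Q1)] \cite[Theorem 3.4]{NV}. There are $\delta_0,D>0$, depending on $n$,
with the following property. Let $B(x_j,h_j)$ be disjoint balls in $B(x_0,R)$ and
let $\nu=\sum h_j^n\delta_{x_j}$. If
$\int_{B(z,t)}\int_0^t\beta_\nu(x,r)^2\frac{dr}r\,d\nu(x)\le\delta_0t^n$ for all
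$B(z,t)\subset B(x_0,2R)$, then $\sum h_j^n\le DR^n$.
\item[(Q2)] \cite{AT}. Let $Z$ be Borel with $\HH^n(Z)<\infty$, and let $\nu$ be a
positive multiple of $\HH^n|_Z$. If $\int_0^1\beta_\nu(x,r)^2\frac{dr}r<\infty$
for $\nu$-almost every $x$, then $Z$ is $n$-rectifiable.
\item[(Q3)] A Borel set that is not $n$-rectifiable contains a purely
$n$-unrectifiable Borel set of finite positive $\HH^n$ measure. For sets of
non-$\sigma$-finite measure this is \cite[Theorem 1.1]{DLF}.
\item[(Q4)] \cite{AKN1}, see also \cite{FTV2}. If $V\subset\bS^n$ is open and
$0<p\le\sigma(V)\le1-p$, then some cap $C$ satisfies
$\sigma(V\triangle C)^2\le C_p\,(\lambda_1(V)-\lambda_1(V^*))$.
\item[(Q5)] \cite{Le}. The CDC implies the $s$-CDC for some $s>n-1$.
\item[(Q6)] \cite[Section 1.2]{FTV1}. Let $\Gamma$ be a Lipschitz graph through
$0$ with slope at most $\tau_0$. Let $B\subset B(0,R)$ be a ball of radius at most
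$R/10$ with $\dist(B,\Gamma)\ge100\tau_0R$. If $K\subset B$ and
$G\subset\Gamma\cap B(0,R)$ are compact and $s>1$, then
\[
\Capa_s(K)\,\frac{\HH^n(G)^2}{R^n}\lesssim_{\tau_0}
\int_G\int_0^\infty\Capa_{s-1}(K\cap\partial B(z,t))\,dt\,d\HH^n(z).
\]
\item[(Q7)] \cite{AMT}. Suppose that a domain and its exterior are connected, have
the same boundary and satisfy the CDC at small scales. Then their harmonic
measures are mutually singular if and only if the set of tangent points is
$\HH^n$-null.
\end{itemize}

\subsection{The models}
Put $N=n+3$.

\begin{lemma}\label{l:models}
\textup{(a)} For $M\in\MM$ and every rotation $R$ we have
$\sigma(M\triangle RM)\lesssim\|R-I\|$.

\textup{(b)} There are $\gamma_0,c_1>0$ with the following property. Let
$C=\{\omega\cdot e>q\}$ with $|q|\le\gamma_0$, and let $M\in\MM$ satisfy
$\sigma(M\triangle C)\le\gamma_0$. Then $M=\{P>0\}$ for a polynomial $P$ of
bounded degree with $\max_{\bS^n}|P|=1$ and
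\[
\|P\|_{C^N(\partial C)}\lesssim\sigma(M\triangle C),\qquad
\nabla_{\bS}P\cdot e\ge c_1\ \text{ on }\partial C .
\]
\end{lemma}

\begin{proof}
The set $M\triangle RM$ lies within distance $O(\|R-I\|)$ of $\partial M$. The
$t$-neighbourhood of $\partial M$ has measure $O(t)$, uniformly in $M\in\MM$. This
is clear for caps, and for the other models it follows from the compactness of
$\mathcal P$. This proves (a).

In (b), $\sigma(M)$ is close to $1/2$, so if $M$ is a cap then its height is at
most $1/2$ in absolute value. Hence $P$ can be taken from a compact set of
normalized polynomials for which $|P|+|\nabla_{\bS}P|\ge2c_1$ on $\bS^n$.

Let $\omega\in\partial C$. On the meridian through $\omega$, the polynomial $P$
keeps its sign for a length $\gtrsim|P(\omega)|$ on both sides of $\omega$. One of
these two arcs lies in $M\triangle C$. Integrating in $\omega$ gives
$\int_{\partial C}|P|\lesssim\sigma(M\triangle C)$. Polynomials of bounded degree
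restricted to the sphere $\partial C$ form a finite-dimensional space, so the
$C^N$ bound follows.

If the last inequality failed for arbitrarily small $\gamma_0$, a limit of the
counterexamples would be a polynomial $P$ for which $\{P>0\}$ agrees almost
everywhere with a hemisphere $\{\omega\cdot e>0\}$. Such a $P$ vanishes on the
equator, and its spherical gradient there is a nonnegative multiple of $e$. So
$\nabla_{\bS}P\cdot e\ge2c_1$ on the equator, a contradiction.
\end{proof}

\subsection{Admissible sets and flatness}
A compact set $F\subset E_\Omega$ with $0<\HH^n(F)<\infty$ is \emph{admissible} if
there are $\tau,r_*>0$ and a positive multiple $\mu$ of $\HH^n|_F$ such that:
\begin{itemize}
\item[(A1)] $\mu(B(z,r))\le r^n$ for all $z\in\R^d$ and $r>0$;
\item[(A2)] $|B(x,r)\cap\Omega|\ge\tau r^d$ and $|B(x,r)\setminus\Omega|\ge\tau r^d$
for $x\in F$ and $r\le r_*$;
\item[(A3)] $\frac1r\int_0^r\kappa(x,t)\,dt$ and
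$\int_0^r\kappa_0(x,t)^2\frac{dt}t$ tend to $0$ as $r\to0$, uniformly in $x\in F$.
\end{itemize}
By the upper density theorem and Egorov's theorem, every Borel subset of
$E_\Omega$ of finite positive measure contains an admissible set. Compact subsets
of positive measure of an admissible set are admissible.

Define
\[
b(x,r)=r^{-d}\min_H|(\Omega\triangle H)\cap B(x,4r)|,\qquad
K(x,r)=\frac1r\int_0^{2r}\kappa_0(x,t)\,dt ,
\]
where $H$ runs over all half-spaces. We always write $H=\{\ell>0\}$ with $\ell$
affine and $|\nabla\ell|=1$.

\begin{lemma}\label{l:planes}
\textup{(a)} Let $F$ be admissible, let $r\le r_*$, and let $\{\ell>0\}$ attain
$b(x,r)<\tau$. Then $|\ell(y)|\le(b(x,r)/\tau)^{1/d}\,r$ for all
$y\in F\cap B(x,r)$.

\textup{(b)} If $H=\{\ell>0\}$, $H'=\{\ell'>0\}$ and
$|\ell(y)|,|\ell'(y)|\le r/2$, then
\[
|\ell(y)-\ell'(y)|\lesssim r^{-n}\,|(H\triangle H')\cap B(y,r)| .
\]
\end{lemma}

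\begin{proof}
The ball about $y$ of radius $\min(r,|\ell(y)|)$ lies on one side of $\{\ell=0\}$,
so (a) follows from (A2). For (b), note that $|H\cap B(y,r)|$ is a function of
$\ell(y)$ alone, with derivative $\gtrsim r^n$ in the given range.
\end{proof}

\section{Three Main Lemmas and the deduction of the theorems}\label{s:main}

\begin{mlemma}\label{m:1}
Let $F$ be admissible. There is $c_0>0$ such that for every $\epsilon>0$ some ball
$B_0=B(x_0,r_0)$ satisfies
\begin{equation}\label{e:top}
r_0<\epsilon,\qquad \mu(B_0)\ge c_0r_0^n,\qquad
b(x,10r_0)\le\epsilon\ \text{ for all }x\in B_0 .
\end{equation}
\end{mlemma}

\begin{mlemma}\label{m:2}
Let $F$ be admissible, let $c_0>0$ and let $0<\theta\le10^{-n}c_0$. Suppose that
$B_0$ satisfies \eqref{e:top} with $\epsilon$ small enough in terms of $F$ and
$\theta$. Put
\[
Z=\{x\in F\cap B_0:\ \mu(B(x,r))\ge\theta r^n\ \text{ for }0<r\le10r_0\}.
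\]
Then:
\begin{enumerate}
\item[(i)] $b(x,r)\to0$ as $r\to0$, for every $x\in Z$;
\item[(ii)] $Z$ is $n$-rectifiable;\item[(iii)] if $\mu$ vanishes on all spheres, then
$\mu(B_0\setminus Z)\le C_n\theta r_0^n$, where $C_n$ depends only on $n$.
\end{enumerate}
\end{mlemma}

\begin{mlemma}\label{m:3}
Let $\Omega$ be open and satisfy the CDC. Let $F$ be a compact subset of a $C^1$
hypersurface $\Gamma$ on which $\int_0^r\FK(\cdot,t)\frac{dt}t\to0$ uniformly as
$r\to0$. Let $x$ be a point of density of $F$ in $\Gamma$. If $x$ is an $L^1$
tangent point whose half-space is bounded by the tangent plane of $\Gamma$, then
$x$ is an inner tangent point.
\end{mlemma}

\begin{proof}[Proof of Theorem A*]
Suppose that $E_\Omega$ is not rectifiable. By (Q3) it contains a purely
unrectifiable admissible set $F$, and then $\mu$ vanishes on all spheres. Take
$c_0$ from Main Lemma \ref{m:1}, and $\theta\le10^{-n}c_0$ with
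$C_n\theta\le c_0/2$. Choose $B_0$ with $\epsilon$ as small as Main Lemma
\ref{m:2} requires. Then $Z\subset F$ is rectifiable and
$\mu(Z)\ge c_0r_0^n/2$, a contradiction.

Next let $\Gamma$ be a $C^1$ hypersurface. We claim that $b(x,r)\to0$ at almost
every $x\in E_\Omega\cap\Gamma$. If not, there is an admissible $F\subset\Gamma$
at no point of which this holds. The measure $\mu$ has positive density almost
everywhere. So there are $\theta_1,r_1>0$ and a compact set $F'\subset F$ of
positive measure such that $\mu(B(x,r))\ge\theta_1r^n$ for $x\in F'$ and
$r\le r_1$. Apply Main Lemma \ref{m:1} to $F'$ and $\mu|_{F'}$. Then apply Main
Lemma \ref{m:2} to $F$, with $\theta=\min(\theta_1,10^{-n}c_0)$ and
$\epsilon\le r_1/10$. The nonempty set $F'\cap B_0$ lies in $Z$, which
contradicts (i).

Almost every $x\in E_\Omega\cap\Gamma$ is also a point of density of some
admissible $F\subset\Gamma$. By Lemma \ref{l:planes}(a), the hyperplane attaining
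$b(x,r)$ passes within $o(r)$ of every point of $F\cap B(x,r)$. After rescaling,
it therefore converges to the tangent plane $T$ of $\Gamma$ at $x$. Thus the
rescalings of $\Omega$ accumulate only at the two half-spaces bounded by $T$. They
depend continuously on $r$ in $L^1_{\rm loc}$, so they converge to one of them.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\MM$ be the class of caps. If $p\le\sigma(\Omega_{x,r})\le1-p$, then (Q4)
gives $\kappa(x,r)^2\lesssim_p\FK(x,r)$. Indeed, when $\FK<1$ the deficits of
$\lambda_1$ and of $\alpha$ are comparable. For all other slices
$\kappa(x,r)\le p$. Hence
\[
\kappa_0^2\lesssim\FK,\qquad \kappa\le p+C_p\FK^{1/2}\quad
\text{for every }p\in(0,\tfrac12).
\]
It follows that $\{x\in\Sigma(\Omega):\FF_\Omega(x)<\infty\}\subset E_\Omega$, and
Theorem A* applies.

By Egorov's theorem, this set is covered up to a null set by countably many sets
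$F$ as in Main Lemma \ref{m:3}. By the last paragraph of the preceding proof,
almost every point of each $F$ satisfies the hypotheses of that lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pair}]
At a tangent point both densities equal $1/2$. The finiteness of
$\FF_{\Omega^\pm}$ at almost every tangent point follows from Theorem \ref{t:FTV}
and \eqref{e:split}.

Conversely, $\partial\Omega^\pm\subset\partial(\Omega^+\cup\Omega^-)$, so each of
$\Omega^\pm$ satisfies the CDC. A point where both have positive lower density
belongs to $\Sigma(\Omega^+)\cap\Sigma(\Omega^-)$. By Theorem B, almost every such
point with $\FF_{\Omega^+}+\FF_{\Omega^-}<\infty$ is an inner tangent point of
both sets. The two directions are opposite because the sets are disjoint.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cork}]
Here $\Sigma(\Omega)=\partial\Omega=\partial\Omega^-$. By Theorems A and B, almost
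every $x$ satisfying (2) or (3) is an $L^1$ tangent point, say with normal $e$.
Suppose that boundary points $y\to x$ satisfied $|(y-x)\cdot e|>a|y-x|$ for some
$a>0$. Each ball $B(y,a|y-x|/2)$ would lie on one side of the tangent plane and
contain a fixed proportion of both $\Omega$ and $\Omega^-$. This contradicts the
$L^1$ convergence. So near $x$ the two cones avoid $\partial\Omega$, and (1)
follows.

For the converse, note that $\partial\Omega$ separates the corkscrew balls. Thus
$\partial\Omega\cap B(y,r)$ has $n$-dimensional Hausdorff content $\gtrsim r^n$
for $y\in\partial\Omega$ and small $r$. After intersecting $\Omega$ and $\Omega^-$
with a large ball, their union therefore satisfies the CDC. Now (2) and (3) follow
from Theorem \ref{t:FTV}, \eqref{e:split} and $\kappa\lesssim\ve_n$. The last
assertion follows from (Q7).
\end{proof}

\part*{Part I. Weak flatness}

\section{Finding a flat ball}

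We prove Main Lemma \ref{m:1} by showing that a blow-up of $\Omega$ has locally
finite perimeter. No classification of the blow-ups is needed.

Choose $x_*\in F$ and $r_j\to0$ such that $\mu(B(x_*,r_j))\ge c\,r_j^n$ for some
$c>0$. Rescale $B(x_*,r_j)$ to the unit ball. This produces sets $\Omega_j$ and
$F_j$, and measures $\mu_j$, which we normalize by the factor $r_j^{-n}$. Along a
subsequence $\mu_j$ converges weakly to a nonzero measure $\mu_\infty$ satisfying
(A1). Since $n\ge2$, the support of $\mu_\infty$ is not contained in a line. So
there are $y_0^j,y_1^j,y_2^j\in F_j$ that converge to three non-collinear points.

Let $f_j=\mathbf 1_{\Omega_j}$. For a rotation $R$ put $R_y(z)=y+R(z-y)$. By Lemma
\ref{l:models}(a), the slice at $(y,t)$ differs from its image under $R$ by at
most $2\kappa(y,t)+C\|R-I\|$. Integrate in $t$ and use (A3). For each $\rho>0$ and
for $y=y_i^j$ we obtain
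\begin{equation}\label{e:rot}
\|f_j\circ R_y-f_j\|_{L^1(B(0,\rho))}\le C_\rho\big(\|R-I\|+o(1)\big)
\end{equation}
as $j\to\infty$, uniformly in $R$.

The map $R_{y'}\circ R_y^{-1}$ is the translation by $(I-R)(y'-y)$. Put
$a=y_1^j-y_0^j$ and $a'=y_2^j-y_0^j$. These vectors are independent, uniformly for
large $j$. The differential at the identity of
\[
(R,R')\longmapsto(I-R)a+(I-R')a'
\]
has image $a^\perp+(a')^\perp=\R^d$. So every small vector $\xi$ is of this form,
with $\|R-I\|+\|R'-I\|\lesssim|\xi|$. Translation by $\xi$ is then a product of
four rotations as in \eqref{e:rot}, and
\[
\|f_j(\cdot+\xi)-f_j\|_{L^1(B(0,\rho))}\le C_\rho\big(|\xi|+o(1)\big).
\]
In particular $f_j$ is close to its mollifications. Hence a subsequence converges
in $L^1_{\rm loc}$ to the indicator of a set $\Omega_\infty$. The limit satisfies
the same estimate without the term $o(1)$, so $\Omega_\infty$ has locally finite
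perimeter.

Property (A2) passes to the limit at every point of the support of $\mu_\infty$.
Thus this support lies in the essential boundary of $\Omega_\infty$. Also
$\mu_\infty\ll\HH^n$, by (A1). By the theorems of De Giorgi and Federer
\cite[Theorems 3.59 and 3.61]{AFP}, there is a point $z$ at which $\Omega_\infty$
blows up to a half-space $H$ and $\mu_\infty$ has positive $n$-dimensional
density. Fix $c_0>0$ such that $\mu_\infty(B(z,\rho))\ge2c_0\rho^n$ for all small
$\rho$.

Given $\epsilon>0$, choose such a $\rho$ with
$|(\Omega_\infty\triangle H)\cap B(z,50\rho)|<\epsilon\rho^d$. For large $j$ the
same inequality holds for $\Omega_j$, and $\mu_j(B(z,\rho))\ge c_0\rho^n$. Undoing
the rescaling, the ball $B(z,\rho)$ becomes a ball satisfying \eqref{e:top}. \qed

\part*{Part II. Decay of flatness and the stopping time argument}

\section{Two centres are enough}

\begin{propo}\label{p:decay}
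Let $F$ be admissible and let $\eta>0$. There are $\lambda\in(0,\frac12)$,
$\epsilon_1>0$ and $C_1$, depending only on $n,\MM,\tau,\eta$, with the following
property. Let $r\le r_*$ and $x\in F$. Suppose that $y_0,y_1\in F\cap B(x,r)$ form
with $x$ a triangle of area at least $\eta r^2$. If $b(x,r)\le\epsilon_1$, then
\[
b(x,\lambda r)\le\tfrac12\,b(x,r)+C_1\big(K(y_0,r)+K(y_1,r)\big).
\]
\end{propo}

\begin{proof}
Rescale so that $r=1$. Write
\[
b=b(x,1),\qquad K=K(y_0,1)+K(y_1,1),\qquad \Delta=K+b^2 .
\]
We may assume $b>0$. Since $b(x,\lambda)\le|B(0,4)|$ and $C_1$ is chosen last, we
may also assume $K\le\epsilon_1$. The small constants will be fixed in the order
$\rho,\gamma,\lambda,a,\epsilon_1$.

\smallskip
\emph{Step 1: coordinates.} Let $H=\{\ell>0\}$ attain $b$. By Lemma
\ref{l:planes}(a), $|\ell|\le(\epsilon_1/\tau)^{1/d}$ at $x$, $y_0$ and $y_1$. Put
\[
u(z)=|z-y_0|-|x-y_0|,\qquad v(z)=|z-y_1|-|x-y_1| .
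\]
The distances $|x-y_i|$ and the sine of the angle at $x$ are at least $2\eta$. So
$\nabla u(x)$ and $\nabla v(x)$ are uniformly independent, and both are nearly
orthogonal to $\nabla\ell$. Let $w=(w_1,\dots,w_{n-2})$ be affine functions
vanishing at $x$, whose gradients are orthonormal and orthogonal to these three
vectors. For $n=2$ there is no $w$.

Let $I=(-\rho,\rho)$ and $Q=I^n$. If $\rho$ is small, and $\epsilon_1$ is small in
terms of $\rho$, then $(u,v,w,\ell)$ maps a neighbourhood $W\supset B(x,c\rho)$ of
$x$ diffeomorphically onto $Q\times I$. The derivatives of this chart and of its
inverse, of any fixed order, are bounded independently of $\rho$. The spheres
about $y_0$ become the hyperplanes $u=\text{const}$, and the spheres about $y_1$
become the hyperplanes $v=\text{const}$.

\smallskip
\emph{Step 2: the good spheres.} For $u\in I$ let $S_u$ be the corresponding
sphere about $y_0$. Its radius lies in $[\eta,2]$. Let $C_u$ be the slice of $H$
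on $S_u$, which is a cap of small height. Let $U_0$ be the set of $u\in I$ for
which the slice of $\Omega$ on $S_u$ differs from $C_u$ by at most $\gamma$ in
$\sigma$-measure. By Chebyshev's inequality, $|I\setminus U_0|\lesssim b/\gamma$.

For $u\in U_0$ the slice of $\Omega$ has $\kappa=\kappa_0\le\gamma$. From a fixed
countable dense subfamily of $\MM$, select in a Borel way a model $M_u$ within
$\kappa_0+b^2$ of this slice. Put $m_u=\sigma(M_u\triangle C_u)$. Then
\[
m_u\le3\gamma,\qquad \int_{U_0}m_u\,du\lesssim b+K .
\]
Write $M_u=\{P>0\}$ as in Lemma \ref{l:models}(b). Let $G(v,w,\ell)$ be the
function $P$, transferred to $S_u\cap W$ and read in our coordinates. Its
$C^{N+1}$ norm is bounded, and $\|G(\cdot,0)\|_{C^N}\lesssim m_u$.

Along $\partial C_u$ the gradient $\nabla_{\bS}P$ has tangential part $O(\gamma)$
and inward conormal part at least $c_1$. The coordinate vector $\partial_\ell$ is
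bounded, is tangent to $S_u$, and has inward conormal part at least $1$. Hence
$\partial_\ell G\ge c$ on $\{\ell=0\}$ when $\gamma$ is small. Fix $\rho$ so that
$\partial_\ell G\ge c/2$ throughout. Then fix $\gamma$ so small that
$G(v,w,\cdot)$ has a zero in $I$ for every $(v,w)$. Call this zero
$\phi_0(u,v,w)$. On $S_u\cap W$ the model is the set $\{\ell>\phi_0\}$.

By the implicit function theorem, $\phi_0(u,\cdot)$ is bounded in $C^N$. The
identity
\[
\phi_0=-G(\cdot,0)\Big/\int_0^1\partial_\ell G(\cdot,t\phi_0)\,dt
\]
improves this to $\|\phi_0(u,\cdot)\|_{C^N}\lesssim m_u$. Set $\phi_0=0$ for
$u\notin U_0$. We have shown that
\begin{equation}\label{e:phi}
\int_I\|\phi_0(u,\cdot)\|_{C^N}\,du\lesssim b+K,\qquad
\big|(\Omega\triangle\{\ell>\phi_0\})\cap W\cap\{u\in U_0\}\big|\lesssim\Delta .
\end{equation}
The spheres about $y_1$ give in the same way a set $U_1$ of values of $v$ and a
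function $\phi_1$. They satisfy the same estimates with $u$ and $v$ exchanged.

\smallskip
\emph{Step 3: the two graphs agree.} We claim that
\begin{equation}\label{e:agree}
\|\phi_0-\phi_1\|_{L^1(Q)}\lesssim\Delta,\qquad
\big|(\Omega\triangle\{\ell>\phi_1\})\cap W\big|\lesssim\Delta .
\end{equation}
Where $u\in U_0$ and $v\in U_1$, both graphs approximate $\Omega$, so this region
contributes $O(\Delta)$ to the first quantity. Where $u\notin U_0$ we have
$\phi_0=0$, and the integral of $|\phi_1|$ over this region is at most
\[
C\,|I\setminus U_0|\int_I\|\phi_1(\cdot,v,\cdot)\|_\infty\,dv
\lesssim b\,(b+K)\lesssim\Delta .
\]
The region $v\notin U_1$ is symmetric. This proves the first estimate. The second
holds on $\{v\in U_1\}$ by construction, and on $\{u\in U_0\}$ by \eqref{e:phi}
and the first estimate. The rest of $W$ has measure $O(b^2)$.

\smallskip
\emph{Step 4: joint smoothness.} Take $\chi\in C_c^\infty(Q)$ equal to $1$ on
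$\frac12Q$, and put $f_i=\chi\phi_i$. By \eqref{e:phi}, the derivatives of $f_0$
in $(v,w)$ of order at most $N$ have $L^1$ norm $O(b+K)$. The same holds for the
derivatives of $f_1$ in $(u,w)$. Since $\|f_0-f_1\|_1\lesssim\Delta$, we may use
whichever function is smooth in the direction at hand. For all $\xi\in\R^n$ this
gives
\[
\|f_1(\cdot+\xi)-f_1\|_1\lesssim|\xi|(b+K)+\Delta,\qquad
|\widehat{f_1}(\xi)|\lesssim\frac{b+K}{(1+|\xi|)^N}+\Delta .
\]
Let $\psi$ be the mollification of $f_1$ at scale $a<1$. As $N=n+3$, the two
bounds imply
\begin{equation}\label{e:psi}
\|\psi-f_1\|_1\lesssim a(b+K)+\Delta,\qquad
\|\psi\|_{C^2}\lesssim b+K+a^{-n-2}\Delta .
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Consider the function
$\Phi(z)=\ell(z)-\psi(u(z),v(z),w(z))$. Since $\ell$ is affine, we have
$|\nabla^2\Phi|\lesssim\|\psi\|_{C^2}$. If $\epsilon_1$ is small in terms of $a$,
we also have $|\nabla\Phi(x)|\ge\frac12$. Let $H'$ be the half-space where the
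first order Taylor polynomial of $\Phi$ at $x$ is positive.

For small $\lambda$ the ball $B(x,4\lambda)$ lies in the part of $W$ over
$\frac12Q$. In this ball, $\{\Phi>0\}\triangle H'$ lies in a slab of width
$O(\lambda^2\|\psi\|_{C^2})$. Together with \eqref{e:agree} and \eqref{e:psi} this
gives
\[
b(x,\lambda)\le C\lambda\big(b+K+a^{-n-2}\Delta\big)
+C\lambda^{-d}\big(a(b+K)+\Delta\big).
\]
Choose $\lambda$ with $C\lambda\le\frac18$, and then $a$ with
$C\lambda^{-d}a\le\frac18$. Finally choose $\epsilon_1$ so small that the terms
containing $b^2$ add up to at most $b/4$.
\end{proof}

\section{The stopping time argument}

We prove Main Lemma \ref{m:2}. In this section constants may also depend on
$\theta$ and $\tau$, unless we say otherwise. Put
\[
\delta=\epsilon+\sup_{y\in F}
\Big(\int_0^{20r_0}\kappa_0(y,t)^2\frac{dt}t\Big)^{1/2}.
\]
Since $r_0<\epsilon$, (A3) shows that $\delta\to0$ as $\epsilon\to0$. For
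$x\in F\cap B_0$ define the stopping radius
\[
h(x)=\sup\big(\{0\}\cup\{r\le10r_0:\mu(B(x,r))<\theta r^n\}\big).
\]
Then $Z=\{h=0\}$. Also $h\le2r_0$, because $\theta\le10^{-n}c_0$.

\subsection{Flatness above the stopping radius}
Let $h(x)<r\le10r_0$, and put
\[
\overline K(x,r)^2=r^{-n}\int_{B(x,r)}K(y,r)^2\,d\mu(y).
\]
By Chebyshev's inequality, the points $y\in F\cap B(x,r)$ with
$K(y,r)^2\le2\overline K(x,r)^2/\theta$ have $\mu$-measure at least
$\theta r^n/2$. By (A1), the $ar$-neighbourhood of a line has measure
$O(a^{n-1}r^n)$ in $B(x,r)$. Since $n\ge2$, for a small $a=a(\theta)$ we can pick
one such point $y_0$ with $|y_0-x|\ge ar$. We can then pick another, $y_1$, at
distance at least $ar$ from the line through $x$ and $y_0$. Thus Proposition
\ref{p:decay} is available with $\eta=a^2/2$. Let $\lambda$ be the ratio it
provides.

Put $r_k'=10\lambda^kr_0$ for $k\ge0$, and write $b_k(x)=b(x,r_k')$ and
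$\overline K_k(x)=\overline K(x,r_k')$. Let $k(x)\in[0,\infty]$ be the supremum of
the $k$ with $r_k'>h(x)$. By Cauchy--Schwarz and Fubini,
\begin{equation}\label{e:Ksum}
\sum_{k\ge0}K(y,r_k')^2\lesssim\sum_{k\ge0}\frac1{r_k'}
\int_0^{2r_k'}\kappa_0(y,t)^2\,dt\lesssim\delta^2\qquad(y\in F).
\end{equation}
In particular $\overline K_k\lesssim\delta$. Since $b_0\le\delta$, induction on
$k$ shows that for small $\delta$
\begin{equation}\label{e:rec}
b_k(x)\lesssim\delta,\qquad b_{k+1}(x)\le\tfrac12b_k(x)+C\overline K_k(x)
\qquad\text{for }k\le k(x).
\end{equation}
By (A3), $\overline K_k\to0$ uniformly. So $b_k(x)\to0$ when $x\in Z$, and (i)
follows. Iterating \eqref{e:rec} and applying Young's inequality, we also get
\begin{equation}\label{e:bsum}
\sum_{k=m}^{k(x)}b_k(x)^2\lesssim\delta^2+\sum_{k=m}^{k(x)}\overline K_k(x)^2
\qquad\text{for }m\le k(x).
\end{equation}

\subsection{From the flatness of $\Omega$ to the flatness of $F$}
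Let $\{\ell_k^x>0\}$ attain $b_k(x)$. Suppose that $x,y\in F\cap B_0$, that
$|x-y|<r_k'$, and that $k\le\min(k(x),k(y))$. By Lemma \ref{l:planes}(a) and
\eqref{e:rec},
\[
|\ell_k^x(y)|\lesssim\delta^{1/d}r_k',\qquad
|\ell_m^y(y)|\lesssim\delta^{1/d}r_m'\quad(m\le k(y)).
\]
So for small $\delta$ Lemma \ref{l:planes}(b) applies, and gives
\[
|\ell_k^x(y)-\ell_k^y(y)|\lesssim r_k'\,(b_k(x)+b_k(y)),
\]
\[
|\ell_m^y(y)-\ell_{m+1}^y(y)|\lesssim r_m'\,(b_m(y)+b_{m+1}(y))\qquad(m<k(y)).
\]
Summing in $m$ and using Cauchy--Schwarz, we obtain
\begin{equation}\label{e:dist}
|\ell_k^x(y)|\lesssim r_k'\,\big(b_k(x)+g_k(y)\big),
\end{equation}
where
\[
g_k(y)^2=\sum_{m=k}^{k(y)}\lambda^{m-k}\,b_m(y)^2+\lambda^{k(y)-k}\delta^{2/d}.
\]
The last term is zero when $k(y)=\infty$. We set $g_k(y)=0$ for $k>k(y)$.

\begin{lemma}\label{l:carleson}
Let $\nu$ be one of the following measures:
\begin{itemize}
\item $\nu=\mu|_Z$;
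\item $\nu=\sum_jh(x_j)^n\delta_{x_j}$, where the $x_j\in F\cap B_0\setminus Z$ are
finitely many, and the closed balls $\overline B(x_j,h(x_j))$ are disjoint and
have $\mu$-measure $\theta h(x_j)^n$.
\end{itemize}
Then for all $z\in\R^d$ and $t\le10r_0$,
\[
\int_{B(z,t)}\int_0^t\beta_\nu(x,r)^2\,\frac{dr}r\,d\nu(x)
\lesssim\delta^{2/d}\,t^n .
\]
\end{lemma}

\begin{proof}
In both cases (A1) implies
\begin{equation}\label{e:growth}
\nu\big(B(y,r)\cap\{h<r\}\big)\le2^n\theta^{-1}r^n\qquad\text{for all }y,r.
\end{equation}
Moreover, for $\nu$-almost every $x$, if $\beta_\nu(x,r)\ne0$ then $h<r$ holds
$\nu$-almost everywhere on $B(x,r)$. This is trivial for $\mu|_Z$. In the discrete
case the ball must contain a second atom, and $h(x)+h(y)<|x-y|$ for any two
distinct atoms $x,y$.

Therefore $\beta_\nu(x,r_k')=0$ for $k>k(x)$. For $k\le k(x)$, \eqref{e:dist} and
\eqref{e:growth} give
\[
\beta_\nu(x,r_k')^2\lesssim b_k(x)^2+(r_k')^{-n}\int_{B(x,r_k')}g_k(y)^2\,d\nu(y).
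\]
Let $m$ be the largest integer with $r_m'\ge t$, and put
$Y=B(z,2r_m')\cap\{h<r_m'\}$. Note that $b_k\le g_k$ for $k\le k(\cdot)$. By
Fubini, \eqref{e:growth} and \eqref{e:bsum}, the integral in the statement is at
most a constant times
\begin{align*}
\sum_{k\ge m}\int_{B(z,t)}\beta_\nu(x,r_k')^2\,d\nu(x)
&\lesssim\int_Y\sum_{k\ge m}g_k(y)^2\,d\nu(y)\\
&\lesssim\delta^{2/d}\,\nu(Y)+\int_Y\sum_{k=m}^{k(y)}\overline K_k(y)^2\,d\nu(y).
\end{align*}
By Fubini and \eqref{e:growth} once more, the last integral is at most
\[
C\int_{B(z,3r_m')}\sum_{k\ge0}K(y,r_k')^2\,d\mu(y)\lesssim\delta^2(r_m')^n ,
\]
where we used \eqref{e:Ksum}. Since $\nu(Y)\lesssim(r_m')^n$ and
$r_m'\le t/\lambda$, the lemma follows.
\end{proof}

\subsection{End of the proof of Main Lemma \ref{m:2}}
Lemma \ref{l:carleson} for $\mu|_Z$, together with (Q2), proves (ii).

For (iii), suppose that $\mu$ vanishes on all spheres. Then $\mu(B(x,r))$ is
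continuous in $r$. Hence $\mu(\overline B(x,h(x)))=\theta h(x)^n$ for every
$x\in F\cap B_0\setminus Z$. By the Besicovitch covering theorem, this set is
covered by a dimensional number of families of disjoint closed balls
$\overline B(x_j,h(x_j))$. All these balls lie in $B(x_0,3r_0)$.

Take $\delta$ so small that the bound in Lemma \ref{l:carleson} is at most
$\delta_0t^n$. Then (Q1), applied to finite subfamilies with $R=3r_0$, gives
$\sum_jh(x_j)^n\le D(3r_0)^n$ for each family. The constant $D$ does not depend on
$\theta$. Adding up the measures $\theta h(x_j)^n$ gives
$\mu(B_0\setminus Z)\le C_n\theta r_0^n$. \qed

\part*{Part III. True tangents}

\section{Inner cones}

We prove Main Lemma \ref{m:3}. Take $x=0$, and let $H=\{y\cdot e>0\}$ be the
limiting half-space. Suppose that for some $a\in(0,1)$ there are points
$p_j\notin\Omega$ with $p_j\to0$ and $p_j\cdot e>a|p_j|$. Dilate by $|p_j|^{-1}$,
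and call the resulting sets $\Omega_j$, $F_j$, $\Gamma_j$. Along a subsequence,
$p_j/|p_j|\to p$ with $p\cdot e\ge a$. Constants may now depend on $a$ and on the
CDC.

Since $\Omega_j\to H$ in $L^1_{\rm loc}$, for large $j$ the ball $B(p,a/40)$ meets
both $\Omega_j$ and its complement. So it contains a point of $\partial\Omega_j$.
By (Q5), the compact set $K_j=\overline B(p,a/20)\setminus\Omega_j$ satisfies
$\Capa_s(K_j)\gtrsim1$ for some fixed $s>n-1$.

Put $G_j=F_j\cap\overline B(0,1)$, so that $\HH^n(G_j)\approx1$. This set lies on
a Lipschitz graph over $\partial H$ through $0$, whose slope tends to $0$. Apply
(Q6) with $R=2$, $\tau_0=a/400$ and $B=B(p,a/10)$. The integrand in (Q6) is
bounded, and it vanishes unless $t\in[a/2,3]$. Hence
\begin{equation}\label{e:thick}
\Capa_{s-1}(K_j\cap\partial B(z,t))\gtrsim1
\end{equation}
on a subset of $G_j\times[a/2,3]$ of measure $\gtrsim1$.

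Let $V_\infty=H\cap\bS^n$. The averages over $G_j\times[a/2,3]$ of the
Faber--Krahn deficit of $(\Omega_j)_{z,t}$ and of
$\sigma((\Omega_j)_{z,t}\triangle V_\infty)$ both tend to $0$. The first does so
by hypothesis. The second does so because $\Omega_j\to H$ and the points of $G_j$
approach $\partial H$ uniformly. We may therefore choose $(z_j,t_j)$ satisfying
\eqref{e:thick} such that the slices $V_j=(\Omega_j)_{z_j,t_j}$ have
\[
\sigma(V_j\triangle V_\infty)\to0,\qquad\alpha(V_j)-\alpha(V_j^*)\to0 .
\]
It follows that $\lambda_1(V_j)\to\lambda_1(V_\infty)=n$.

Choose nonnegative Lipschitz functions $\varphi_j$, compactly supported in $V_j$,
with $\|\varphi_j\|_2=1$ and $\|\nabla\varphi_j\|_2^2\to n$. A subsequence
converges weakly in $H^1(\bS^n)$, and strongly in $L^2$, to a function $\varphi$
that vanishes almost everywhere outside $V_\infty$. Since
$\|\nabla\varphi\|_2^2\le n$, this is the first eigenfunction
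$\varphi=c\,(\omega\cdot e)_+$ of the hemisphere. The norms of the gradients
converge, so $\varphi_j\to\varphi$ strongly in $H^1$.

By \eqref{e:thick} there are probability measures $\nu_j$ on
$\{\omega\cdot e\ge a/6\}\setminus V_j$ with bounded $(s-1)$-energy. Since
$s-1>n-2$, the Green function of $1-\Delta_{\bS^n}$ is at most
$C|\omega-\omega'|^{1-s}$. Hence the $\nu_j$ are bounded in $H^{-1}(\bS^n)$. As
$\varphi_j$ vanishes on the support of $\nu_j$,
\[
\frac{ca}6\le\int\varphi\,d\nu_j=\int(\varphi-\varphi_j)\,d\nu_j
\lesssim\|\varphi-\varphi_j\|_{H^1}\longrightarrow0 .
\]
This contradiction proves Main Lemma \ref{m:3}. \qed

\appendix
\section{The plane}

For $n=1$ a circle meets a line in two points, so there is no foliation to work
with. The following example shows that the results themselves fail. It uses
standard facts on conformal maps from \cite{Po}.

Define $f$ on the unit disc by $\log f'(z)=c\sum_{k\ge1}k^{-1/2}z^{2^k}$, with
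$c>0$ small. Then
\[
(1-|z|)\,\Big|\frac{f''(z)}{f'(z)}\Big|\lesssim
c\,\Big(\log\frac e{1-|z|}\Big)^{-1/2}.
\]
So $\Omega=f(\mathbb D)$ is a quasidisc and has two-sided corkscrews. Integrating
the bound along radii shows that, at every point and every small scale $r$, the
curve $\partial\Omega$ is Reifenberg flat with constant
$O(\beta)$, where $\beta=(\log\frac1r)^{-1/2}$. Since $\sum k^{-1}=\infty$, the
lacunary series $\log f'$ has a finite radial limit almost nowhere. By McMillan's
theorem, the tangent points of $\partial\Omega$ have zero length.

Now fix $x\in\partial\Omega$. The curve meets $\partial B(x,r)$ only within two
arcs of length $O(\beta r)$. Consider a point of the curve on one of these arcs.
The approximating line at scale $C\beta r$ about that point makes an angle
$O(\beta\log\frac1\beta)$ with the one at scale $r$, so it is almost radial. This
confines the intersection to two arcs of length $O(\beta^2r)$. One more repetition
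gives $O(\beta^3r)$. Of the two remaining arcs of the circle, one lies in $\Omega$
and the other in its exterior. Hence
\[
\kappa(x,r)+\FK(x,r)\lesssim\Big(\log\frac1r\Big)^{-3/2}.
\]
Conditions (2) and (3) of Corollary \ref{c:cork} therefore hold at every boundary
point, for $\Omega$ and for its exterior, while (1) fails almost everywhere. With
two-sided corkscrews every $L^1$ tangent point is a tangent point, so Theorems A
and B fail as well.

\end{document}
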